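\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\h{\mathrm{h}}
\newcommand\ord{\mathrm{ord}}
\newcommand\UU{{\mathcal U}}
\newcommand\MM{{\mathcal M}}
\newcommand\FF{{\mathcal F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Bounding the rank of special values of modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at every non-cuspidal algebraic point of $X_1(N)$, whatever its degree and its height, the values of the Siegel units generate a group of rank at least $cN/\log N-1$. This is optimal up to the logarithm. We prove an analogue for arbitrary modular curves, and bound the $j$-invariant of a point in terms of the number of multiplicative relations there. The same method extends the torsion bound $d\log d$ of Hindry and Silverman from integral points of $X_1(N)$ to all points of degree $d$ and height at most $d\log 2d$.
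\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\ge 2$ and a subgroup $G$ of $\GL_2(\Z/N\Z)$ with $-1\in G$. We regard the associated modular curve $X_G$ as a connected curve over $\bar\Q$, and write $Y_G$ for the complement of its cusps. Let $\mu$ be the degree of the function $j$ on $X_G$, and $\nu$ the number of cusps. For $P\in Y_G(\bar\Q)$, let $\h(P)$ be the absolute logarithmic height of $j(P)$.

A \emph{modular unit} is an invertible regular function on $Y_G$. Its norm to $X(1)$ is a constant, and we call the unit \emph{normalized} if this constant is a root of unity. By the Manin--Drinfeld theorem, the normalized units form a group $\UU_G$ of rank $\nu-1$. We study the number
$$
r(P)=\operatorname{rank}\{u(P):u\in\UU_G\}\le\nu-1 .
$$

Modular units underlie the effective theory of integral points on $X_G$, both in Baker's method (Bilu \cite{Bi}, Sha \cite{Sha}) and in Runge's method (Bilu and Parent \cite{BP}; see also Zywina \cite{Zy}). For points of bounded degree and large level much more has now been announced. According to Turcas \cite[\S1.4]{Tu}, Alp\"oge and a collaborator have proved that the mod $p$ Galois image of a non-CM elliptic curve over a field of degree $d$ contains $\SL_2(\Z/p\Z)$ once $p>Cd^4$. We do not use this. Our concern is with points whose degree may be comparable to the level, or arbitrarily large.

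The problem of how far modular units stay independent after specialization goes back to Kubert and Lang. It has been treated at CM points by Ramachandra \cite{Ra}, and for a fixed curve with large Galois image by Kubert and Lang \cite{KL79} and Harris \cite{Ha}. For a fixed $X_G$, the points with $r(P)\le\nu-2$ have bounded height, by Bombieri, Masser and Zannier \cite{BMZ}, and those with $r(P)\le\nu-3$ are finite in number, by Maurin \cite{Mau}. These two theorems do not say how small the rank can be at the exceptional points. The only lower bound known to us that holds at all points comes from counting solutions of $x+y=1$ as in \cite{BS}, and it is logarithmic in the level.

Our main result is best stated for elliptic curves. To a non-zero torsion point $x$ of an elliptic curve $E$ over $\bar\Q$, the Siegel function attaches a number $g(x)\in\bar\Q^*$, well defined up to a root of unity (Section \ref{siegel}). For a finite subgroup $A$ of $E$, let $r(A)$ be the rank of the group generated by the $g(x)$ with $x\in A\setminus\{0\}$. In the following statements $c$ and $C$ are positive, absolute and effective constants.

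\begin{theorem}\label{main1}
For every elliptic curve $E$ over $\bar\Q$ and every finite subgroup $A$ of $E$ of order $T\ge2$, we have
$$
r(A)+1\ge c\,\frac{T}{\log T}.
$$
\end{theorem}

\begin{corollary}\label{cor}
We have $r(P)+1\ge cN/\log N$ for every $P\in Y_1(N)(\bar\Q)$, and $r(P)+1\ge cN^2/\log N$ for every $P\in Y(N)(\bar\Q)$.
\end{corollary}

Thus the image of $Y_1(N)$ in its torus of normalized units meets no algebraic subgroup of dimension less than $cN/\log N-1$. Trivially $r(A)<T$, and there are CM examples with $r(A)\ll T/\log\log T$ (Section \ref{example}). So at best $\log T$ could be replaced by $\log\log T$ in Theorem \ref{main1}.

For an arbitrary modular curve we lose one more logarithm.

\begin{theorem}\label{main2}
For every $G$ and every $P\in Y_G(\bar\Q)$, we have
$$
r(P)+1\ge c\,\frac{\mu}{N}\min\left\{1,\frac{\h(P)+1}{\log N}\right\}^2 .
$$
\end{theorem}

If $N$ is prime and $X_G\ne X(1)$, then $\nu\le2\mu/N$. In this case a proportion $\gg(\log N)^{-2}$ of the generic rank survives every specialization, up to the additive $1$. As the height grows, the relations disappear altogether.

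\begin{theorem}\label{main3}
Let $e_1\le\dots\le e_\nu$ be the widths of the cusps of $X_G$. If $P\in Y_G(\bar\Q)$ and $k=\nu-1-r(P)$ is positive, then
$$
\h(P)\le C\,\frac{\mu\log N}{e_1+\dots+e_k}.
$$
\end{theorem}

For instance, $k$ independent relations force $\h(P)\ll N^2(\log N)/k$ on $X(N)$, and $\h(P)\ll p(\log p)/k$ on $X_{\rm ns}^+(p)$.

Let now $E$ be defined over a number field $K$ of degree $d$. Merel \cite{Me} bounded $|E(K)_{\rm tors}|$ in terms of $d$ alone. When $j(E)$ is an algebraic integer, Hindry and Silverman \cite{HS99} obtained the much smaller bound $Cd\log 2d$. For cyclic groups their bound is a special case of Theorem \ref{main1} (Section \ref{example}). Without integrality, the estimates of Masser \cite{Mas} and David \cite{Da} in terms of $h=\h(j(E))$ are at best of the shape $d(h+\log 2d)$. This gives $d\log 2d$ only for $h\ll\log 2d$. We enlarge that range exponentially.

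\begin{theorem}\label{main4}
Let $A$ be a finite subgroup of $E(K)$ of order $T$ and exponent $N$. Then either
$$
T\le Cd\log 2d\qquad\text{or}\qquad \h(j(E))\ge c\,\frac{T\varphi(N)}{d}.
$$
In particular, $N\ll d\log 2d$ if $\h(j(E))\le d\log 2d$, and $T\ll d\log 2d$ if $\h(j(E))\le\sqrt d$.
\end{theorem}

These results fall short of the expected bound $T\ll d\log\log d$, which is known for CM curves \cite{CP} and would be optimal \cite{Br}. We do not prove it, even for integral $j$, and Theorem \ref{main4} says nothing about curves of very large height.

The proofs start from the positivity of the Fourier coefficients of N\'eron functions, which Hindry and Silverman exploited in \cite{HS88}. At the infinite places we smooth with the heat kernel, as Elkies did \cite[Ch.~VI, \S5]{La}. These tools are normally used to derive inequalities. Here we keep an exact identity. Each place gives a non-negative function on the dual group of $A$, with a peak at the character which records a nearby cusp, and the sum of these functions is constant. The peaks must therefore be spread out, and this forces the functions to span a space of large dimension.

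\section{Notations and conventions}

We view $\bar\Q$ as a subfield of $\C$. The absolute values of a number field $K$ extend the standard ones of $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. Hence $\h(\alpha)=\sum_vn_v\log^+|\alpha|_v$. The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ are absolute and effective. We write $\text{\rm M\"ob}$ for the M\"obius function, since $\mu$ is in use.

The character group of a finite abelian group $A$ is $\hat A$, and $\delta_\chi$ is the indicator function of $\chi\in\hat A$. For real functions on a finite set we put
$$
\langle f,f'\rangle=\sum ff',\qquad \|f\|_1=\sum|f|,\qquad \|f\|_2=\langle f,f\rangle^{1/2},\qquad \|f\|_\infty=\max|f|.
$$

On a finitely generated subgroup $\Gamma$ of $K^*$, the map $\alpha\mapsto(\log|\alpha|_v)_v$ has finite kernel and discrete image. It is therefore injective on $\Gamma\otimes\R$. We use this to compute ranks.

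\section{Preparations}

In this section $E$ is an elliptic curve over a number field $K$, with invariant $j$ and $h=\h(j)$. Further, $A\subseteq E(K)$ is a finite subgroup of order $T\ge2$ and exponent $N$. Note that $N\le T\le N^2$.

\subsection{Siegel functions and N\'eron functions}\label{siegel}

For ${\bf a}=(a_1,a_2)\in\Q^2\setminus\Z^2$, let $g_{\bf a}$ be the Siegel function \cite[Ch.~2]{KL81}. If $E(\C)\cong\C/(\Z\tau+\Z)$ and $x$ corresponds to $a_1\tau+a_2$, we put $g(x)=g_{\bf a}(\tau)$.

Take a Weierstrass equation for $E$ over $K$, with discriminant $\Delta$ and division polynomials $\psi_n$. Let $x\in A\setminus\{0\}$ and $n=N+1$, so that $nx=x$. The formula $\sigma(nz)=\pm\psi_n\,\sigma(z)^{n^2}$ for the sigma function shows that, up to a root of unity,
\begin{equation}\label{algebraic}
g(x)^{12(n^2-1)}=\Delta^{n^2-1}\psi_n(x)^{-12}.
\end{equation}
So $g(x)$ defines an element of $K^*\otimes\Q$.

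Let $\lambda_v$ be the N\'eron function of $E$ at $v$, normalized as in \cite[Ch.~VI]{Si2}. It satisfies
$$
\lambda_v(nx)=n^2\lambda_v(x)-\log|\psi_n(x)|_v+\frac{n^2-1}{12}\log|\Delta|_v .
$$
Comparing with \eqref{algebraic} and using the product formula, we get
\begin{equation}\label{neron}
\lambda_v(x)=-\log|g(x)|_v,\qquad \sum_vn_v\lambda_v(x)=0\qquad(x\in A\setminus\{0\}).
\end{equation}
In particular, $r(A)$ is the dimension of the real span of the functions $\lambda_v$ on $A\setminus\{0\}$.

\subsection{Local Fourier expansions}

\begin{proposition}\label{local}
For every place $v$ of $K$ there are a real number $w_v\ge0$, a character $\chi_v\in\hat A$ and a function $R_v\ge0$ on $\hat A$ such that
$$
Z_v=w_v\sum_{m\in\Z\setminus\{0\}}\frac{\delta_{\chi_v^m}}{m^2}+R_v
$$
satisfies
\begin{equation}\label{expansion}
\lambda_v(x)=\sum_{\chi\in\hat A}Z_v(\chi)\chi(x)\qquad(x\in A\setminus\{0\}).
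\end{equation}
They can be chosen with the following properties.

{\rm(i)} If $v$ lies above the prime $\ell$, then $4\pi^2w_v=\log^+|j|_v$. Moreover $\|R_v\|_1\le(\log\ell)/(\ell-1)$, and $R_v=0$ unless $\ell\mid N$. If $w_v>0$, the order of $\chi_v$ divides $2\,\ord_v(j)$.

{\rm(ii)} If $v$ is infinite, then $4\pi^2w_v=\log^+|j|_v+O(1)$ and $w_v\ge\sqrt3/(4\pi)$. Moreover $\|R_v\|_1\ll\log T$ and $\|R_v\|_2\ll1$.

{\rm(iii)} If $A=E[N]$ and $w_v>0$, then $\chi_v$ has order $N$.
\end{proposition}

\begin{proof}
\emph{Finite places.} The function $\lambda_v$ is unchanged by extension of $K_v$, so we may use the formulas of \cite[VI.4]{Si2}.

If $|j|_v\le1$, take an extension over which $E$ has good reduction. Then $\lambda_v$ vanishes outside the formal group, and on it $\lambda_v=-\log|z|_v$, where $z$ is the formal parameter. We put $w_v=0$, $\chi_v=1$ and $\iota=\lambda_v$.

If $|j|_v>1$, then $E$ is a Tate curve over an extension of $K_v$ of degree at most $2$, with a parameter $q$ such that $|q|_v=|j|_v^{-1}$. Represent $x$ by $u$ with $|q|_v<|u|_v\le1$, and put $\alpha(x)=\log|u|_v/\log|q|_v$. With $B_2$ the second Bernoulli polynomial, we have
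$$
\lambda_v(x)=\tfrac12B_2(\alpha(x))\log|j|_v+\iota(x),\qquad \iota(x)=-\log|1-u|_v .
$$
Now $\frac12B_2(\alpha)=\sum_{m\ne0}e^{2\pi im\alpha}/(4\pi^2m^2)$ for $0\le\alpha\le1$. So we put $w_v=(\log|j|_v)/(4\pi^2)$ and $\chi_v(x)=e^{2\pi i\alpha(x)}$. The order of $\chi_v$ divides $2\,\ord_v(j)$, and it equals $N$ if $A=E[N]$.

In both cases $\iota\ge0$, and $\iota$ is supported on the points of $\ell$-power order. Its maximum $t_0$ on $A\setminus\{0\}$ is at most $(\log\ell)/(\ell-1)$, by \cite[IV.6.1]{Si1}. For $t>0$, the set $A_t=\{0\}\cup\{x:\iota(x)>t\}$ is a subgroup, and
\begin{equation}\label{layers}
\iota(x)=\int_0^{t_0}{\bf 1}_{A_t}(x)\,dt\qquad(x\ne0).
\end{equation}
The function ${\bf 1}_{A_t}$ is the average of the characters trivial on $A_t$. This gives $R_v\ge0$ with $\|R_v\|_1=t_0$.

\emph{Infinite places.} Write $E(\bar K_v)=\C/\Lambda$ with $\Lambda=y^{-1/2}(\Z\tau+\Z)$, where $\tau$ lies in the standard fundamental domain and $y={\rm Im}\,\tau\ge\sqrt3/2$. The lattice $\Lambda$ has covolume $1$, and $\xi_1=y^{-1/2}$ is a shortest non-zero vector. The characters of $\C/\Lambda$ are $e_\xi(z)=\exp(2\pi i\,{\rm Im}(\bar\xi z))$ for $\xi\in\Lambda$. We put $w_v=y/(2\pi)$ and $\chi_v=e_{\xi_1}|_A$. The claims on $w_v$ follow from $\log^+|j|_v=2\pi y+O(1)$, and (iii) holds because $\xi_1$ is primitive.

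The function $\lambda_v$ has mean zero and Laplacian $2\pi(1-\delta_0)$. Its Fourier coefficient at $\xi\ne0$ is therefore
$$
\frac1{2\pi|\xi|^2}=\frac12\int_0^\infty e^{-\pi s|\xi|^2}ds .
$$
Split the integral at $t=1/(T^2y)$, and apply Poisson summation for $s<t$. For $z\notin\Lambda$ we get
\begin{equation}\label{ewald}
\lambda_v(z)=\sum_{\xi\ne0}\frac{e^{-\pi t|\xi|^2}}{2\pi|\xi|^2}e_\xi(z)
+\frac12\sum_{\omega\in\Lambda}\int_0^te^{-\pi|z-\omega|^2/s}\frac{ds}{s}-\frac t2 .
\end{equation}
Define a real even function $\varepsilon$ on $A\setminus\{0\}$ by
\begin{equation}\label{split}
\lambda_v(x)=w_v\sum_{m\ne0}\frac{\chi_v(x)^m}{m^2}
+\sum_{\xi\in\Lambda\setminus\Z\xi_1}\frac{e^{-\pi t|\xi|^2}}{2\pi|\xi|^2}e_\xi(x)+\varepsilon(x).
\end{equation}

We claim that $\sum_{x\ne0}|\varepsilon(x)|\ll1$. There are three contributions. First, the preimage of $A$ in $\C$ lies in $T^{-1}\Lambda$, so its points are at least $\sqrt t$ apart. After rescaling by $\sqrt t$, we see that the second sum in \eqref{ewald} contributes $O(1)$ in total. Second, the constant contributes at most $Tt\ll1$. Third, removing the factor $e^{-\pi t|\xi|^2}$ from the terms $\xi=m\xi_1$ changes each value by at most
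$$
\frac y{2\pi}\sum_{m\ne0}\frac{1-e^{-\pi m^2/(Ty)^2}}{m^2}\ll\frac1T .
$$
This proves the claim.

Now set $\varepsilon(0)=\sum_{x\ne0}|\varepsilon(x)|$. Then the Fourier coefficients $\hat\varepsilon(\chi)$ of $\varepsilon$ on $A$ are non-negative, and their sum is $\varepsilon(0)\ll1$.

Every $\xi\in\Lambda\setminus\Z\xi_1$ has $|\xi|^2\ge y$. For $i\ge0$ define
$$
R^{(i)}(\chi)=\sum_\xi\frac{e^{-\pi t|\xi|^2}}{2\pi|\xi|^2},
$$
where $\xi$ runs over the elements of $\Lambda\setminus\Z\xi_1$ with $2^iy\le|\xi|^2<2^{i+1}y$ and $e_\xi|_A=\chi$. Put $R_v=\hat\varepsilon+\sum_iR^{(i)}$. Then \eqref{expansion} follows from \eqref{split}.

It remains to bound the norms. A sublattice of $\Lambda$ of index $T'$ has first minimum at least $y^{-1/2}$, and the product of its two minima is $\asymp T'$. So each of its cosets has $O(1+\varrho\sqrt y+\varrho^2/T')$ points in a disc of radius $\varrho$. The $\xi$ with $e_\xi|_A=\chi$ form a coset of a sublattice of index $T$. Taking $\varrho^2=2^{i+1}y$, first with $T'=1$ and then with $T'=T$, we find
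$$
\|R^{(i)}\|_1\ll e^{-\pi2^i/T^2},\qquad
\|R^{(i)}\|_\infty\ll\left(2^{-i/2}+T^{-1}\right)e^{-\pi2^i/T^2}.
$$
Hence $\|R_v\|_1\ll\log T$. Since $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$, we also have
$$
\|R_v\|_2\ll1+\sum_{i\ge0}\left(2^{-i/4}+T^{-1/2}\right)e^{-\pi2^i/T^2}\ll1+\frac{\log T}{\sqrt T}\ll1. \qedhere
$$
\end{proof}

\subsection{The global identity}

Only finitely many $Z_v$ are non-zero. Put
$$
W=\sum_vn_vw_v,\qquad \rho=\sum_vn_v\|R_v\|_1,\qquad
L=\sum_vn_v\|Z_v\|_1=\frac{\pi^2}3W+\rho .
$$
By Proposition \ref{local},
\begin{equation}\label{sizes}
W\asymp h+1,\qquad \rho\ll\log T .
\end{equation}

\begin{proposition}\label{flat}
For every $\chi\in\hat A$ we have $\sum_vn_vZ_v(\chi)=L/T$. The functions $Z_v$ span a real vector space of dimension $r(A)+1$.
\end{proposition}

\begin{proof}
Consider the linear map which sends a function $Z$ on $\hat A$ to the function $\sum_\chi Z(\chi)\chi$ on $A\setminus\{0\}$. By Fourier inversion, its kernel consists of the constants. By \eqref{neron} and \eqref{expansion}, the function $\sum_vn_vZ_v$ lies in the kernel. Its values add up to $L$, which proves the first claim. In particular, the span of the $Z_v$ contains the kernel. Its image is the span of the $\lambda_v$, which has dimension $r(A)$.
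\end{proof}

\subsection{A lemma from linear algebra}

\begin{lemma}\label{linear}
Let $I$ be a finite set, and let $z_v\ge0$ be finitely many functions on $I$, spanning a space $V$. Let $n_v>0$ and $0\le w_v\le\|z_v\|_\infty$. Suppose that $B$ and $L$ are positive numbers with
$$
\sum_vn_vz_v(i)\le B\quad(i\in I),\qquad \sum_vn_v\|z_v\|_1\le L .
$$

{\rm(i)} We have $\dim V\ge(\sum_vn_vw_v)^2/(BL)$.

{\rm(ii)} If $0<\|z_v\|_2\le\kappa w_v$ for all $v$ in a set $S$, then $\dim V\ge\kappa^{-2}B^{-1}\sum_{v\in S}n_vw_v$.
\end{lemma}

\begin{proof}
(i) Discard the $z_v$ which are zero, and consider the matrix
$$
M=\Bigl(\sum_vn_v\frac{z_v(i)z_v(i')}{\|z_v\|_1}\Bigr)_{i,i'\in I}.
$$
It is symmetric, positive semi-definite and of rank $\dim V$. Its entries are non-negative and its row sums are at most $B$, so its eigenvalues are at most $B$. By the Cauchy--Schwarz inequality,
$$
B\dim V\ge\operatorname{tr}M\ge\sum_v\frac{n_vw_v^2}{\|z_v\|_1}\ge\frac1L\Bigl(\sum_vn_vw_v\Bigr)^2 .
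$$

(ii) For $v\in S$ choose $i_v\in I$ with $z_v(i_v)\ge w_v$, and let $J$ be the set of these $i_v$. Then $\sum_{v\in S}n_vw_v\le B|J|$. Let $\Pi$ be the orthogonal projection onto $V$. For $i=i_v$ we have $\|\Pi\delta_i\|_2\ge z_v(i)/\|z_v\|_2\ge\kappa^{-1}$. Therefore
$$
\dim V=\sum_{i\in I}\|\Pi\delta_i\|_2^2\ge\kappa^{-2}|J|. \qedhere
$$
\end{proof}

\section{The case of a finite subgroup}

\subsection{Proof of Theorem \ref{main1}}

Choose a number field $K$ over which $E$ and the points of $A$ are defined. By Proposition \ref{flat}, Lemma \ref{linear} applies with $I=\hat A$, $z_v=Z_v$ and $B=L/T$, and then $\dim V=r(A)+1$.

If $W\ge\log T$, then $L\ll W$ by \eqref{sizes}. Part (i) of the lemma gives
$$
r(A)+1\ge T(W/L)^2\gg T .
$$

If $W<\log T$, then $L\ll\log T$. Let $S$ be the set of infinite places. By Proposition \ref{local}(ii) we have $\|Z_v\|_2\ll w_v+1\ll w_v$ for $v\in S$, and $\sum_{v\in S}n_vw_v\gg1$. Part (ii) of the lemma gives
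$$
r(A)+1\gg T/L\gg T/\log T .
$$
This proves the theorem.

\subsection{Proof of Corollary \ref{cor}}

For non-zero ${\bf a}\in(N^{-1}\Z/\Z)^2$, the function $u_{\bf a}=g_{\bf a}^{12N}$ is a modular unit on $X(N)$, and $u_{\bf a}\circ\gamma=u_{{\bf a}\gamma}$ for $\gamma\in\SL_2(\Z)$; see \cite[Ch.~2]{KL81}. Those with $a_1=0$ are units on $X_1(N)$. Up to sign, the norm of $u_{\bf a}$ to $X(1)$ is $1$ or a power of a prime dividing $N$; see \cite[Proposition 3.2]{Sha}.

Let $A$ be the cyclic group of order $N$, or the full group $E[N]$, attached to $P$. In the group generated by the corresponding $u_{\bf a}$, the normalized units form a subgroup of corank at most $\log_2N$. Hence $r(P)\ge r(A)-\log_2N$. For large $N$ the corollary now follows from Theorem \ref{main1}, and for bounded $N$ it is trivial.

\subsection{Integral points and an example}\label{example}

Suppose that $j$ is an algebraic integer, and that $A\subseteq E(K)$ with $[K:\Q]=d$. By \eqref{layers}, at a finite place $\lambda_v$ is a linear combination of indicator functions of non-trivial subgroups of prime power order. A cyclic group $A$ has at most $\log_2T$ such subgroups, so in this case $r(A)\le d+\log_2T$. Theorem \ref{main1} then gives the bound $T\ll d\log2d$ of \cite{HS99}.

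Next, following Breuer \cite{Br}, let $E$ be the curve $y^2=x^3-x$, let $N$ be the product of the primes $\ell\equiv1\pmod4$ up to some large bound, and take $A=E[N]$. These primes split in $\Q(i)$, so $\Q(i,E[N])$ has degree at most $2\varphi(N)^2$. By Mertens' theorem in progressions, this is $O(N^2/\log\log N)$. Only $O((\log N)^3)$ points of $A$ have prime power order. Therefore $r(A)\ll T/\log\log T$.

\section{The case of an arbitrary modular curve}

Let $P\in Y_G(\bar\Q)$, and put $G_1=G\cap\SL_2(\Z/N\Z)$. Lift $P$ to $X(N)$. This gives an elliptic curve $E$ and an identification of $A=E[N]$ with $(N^{-1}\Z/\Z)^2$. We apply Section 3 to $A$ over a sufficiently large number field, with $T=N^2$ and $h=\h(P)$.

\subsection{Modular units on $X_G$}

Let $\MM\subset\hat A$ be the set of characters of order $N$, so that $6N^2/\pi^2\le|\MM|\le N^2$. The group $\SL_2(\Z/N\Z)$ acts transitively on $\MM$. The cusps of $X(N)$ correspond equivariantly to the pairs $\{\chi,\bar\chi\}$ in $\MM$, the cusp at infinity corresponding to ${\bf a}\mapsto e^{\pm2\pi ia_1}$. So the cusps of $X_G$ are the $G_1$-orbits in $\MM$. All cusps of $X(N)$ have width $N$. Hence the orbit $\mathcal O$ of a cusp of width $e_{\mathcal O}$ satisfies
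\begin{equation}\label{width}
\frac{|\mathcal O|}{|\MM|}=\frac{e_{\mathcal O}}\mu\le\frac N\mu .
\end{equation}

Let $\FF$ be the space of real $G_1$-invariant functions on $\MM$, extended by zero to $\hat A$. It has dimension $\nu$. Since $-1\in G_1$, its elements satisfy $f(\bar\chi)=f(\chi)$. Let $\FF_0\subset\FF$ be the hyperplane $\sum_\chi f(\chi)=0$. Define an operator $D$ on $\FF$ by
$$
Df(\chi)=\sum_{m\ne0}\frac{f(\chi^m)}{m^2}=2\sum_{\substack{m\ge1\\(m,N)=1}}\frac{f(\chi^m)}{m^2}\qquad(\chi\in\MM).
$$
By M\"obius inversion $D$ is invertible, with
$$
D^{-1}f(\chi)=\frac12\sum_{\substack{m\ge1\\(m,N)=1}}\frac{\text{\rm M\"ob}(m)}{m^2}f(\chi^m).
$$
In particular,
\begin{equation}\label{inverse}
\|D^{-1}f\|_\infty\le\|f\|_\infty,\qquad\text{and}\qquad
\sum_\chi D^{-1}f(\chi)\ge\frac3{\pi^2}\sum_\chi f(\chi)\quad\text{if }f\ge0 .
\end{equation}
By Proposition \ref{local}(iii), for every $f\in\FF$ and every place $v$,
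\begin{equation}\label{pairing}
\langle f,Z_v\rangle=w_v\,Df(\chi_v)+\langle f,R_v\rangle .
\end{equation}

\begin{proposition}\label{units}
The linear map $f\mapsto(\langle f,Z_v\rangle)_v$ on $\FF_0$ has rank $r(P)$.
\end{proposition}

\begin{proof}
For $f\in\FF_0$ put $b({\bf a})=N^{-2}\sum_\chi f(\chi)\bar\chi({\bf a})$. The function $b$ is real and $G_1$-invariant. It satisfies $b(0)=0$ and $\sum_{\bf a}b({\bf a})\chi({\bf a})=f(\chi)$. In the group of modular units of $X_G$ tensored with $\R$, define
$$
u_f=\prod_{{\bf a}\ne0}u_{\bf a}^{-b({\bf a})/(12N)} .
$$
The average of $f$ over $\SL_2(\Z/N\Z)$ is zero, because this group is transitive on $\MM$. So the norm of $u_f$ to $X(1)$ is trivial, that is, $u_f\in\UU_G\otimes\R$.

For $0\le a_1<1$, the $q$-order of $g_{\bf a}$ at infinity is $B_2(a_1)/2$. By the Fourier series of $B_2$ and equivariance, the $q$-order of $u_f$ at the cusp corresponding to $\chi\in\MM$ is $-Df(\chi)/(4\pi^2)$. Since $D$ is invertible, the map $f\mapsto u_f$ is injective. Both $\FF_0$ and $\UU_G\otimes\R$ have dimension $\nu-1$, so it is an isomorphism.

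Finally, \eqref{neron} and \eqref{expansion} give
$$
\log|u_f(P)|_v=\sum_{{\bf a}\ne0}b({\bf a})\lambda_v({\bf a})=\langle f,Z_v\rangle. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $I$ be the set of $G_1$-orbits in $\MM$, and put $z_v(\mathcal O)=\sum_{\chi\in\mathcal O}Z_v(\chi)$. The span $V$ of the $z_v$ is the span of the linear forms $\langle\cdot,Z_v\rangle$ on $\FF$. Since $\FF_0$ is a hyperplane in $\FF$, Proposition \ref{units} gives $\dim V\le r(P)+1$.

By Proposition \ref{local}(iii) we have $w_v\le\|z_v\|_\infty$. By Proposition \ref{flat} and \eqref{width},
$$
\sum_vn_vz_v(\mathcal O)=\frac{L|\mathcal O|}{N^2}\le\frac{LN}\mu,\qquad \sum_vn_v\|z_v\|_1\le L .
$$
Lemma \ref{linear}(i) now yields
$$
r(P)+1\ge\frac\mu N\left(\frac WL\right)^2 .
$$
By \eqref{sizes} we have $W/L\gg\min\{1,(h+1)/\log N\}$, and the theorem follows.

\subsection{Proof of Theorem \ref{main3}}

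By Proposition \ref{units}, the space
$$
F=\{f\in\FF_0:\langle f,Z_v\rangle=0\text{ for all }v\}
$$
has dimension $k$. Let $\phi$ be a vertex of the polytope $\{\phi\in DF:\|\phi\|_\infty\le1\}$. At a vertex at least $k$ of the defining inequalities are equalities, so $|\phi|=1$ on at least $k$ orbits. By \eqref{width},
\begin{equation}\label{vertex}
\sum_\chi|\phi(\chi)|\ge\frac{6N^2}{\pi^2}\cdot\frac{e_1+\dots+e_k}\mu .
\end{equation}

Apply \eqref{pairing} to $f=D^{-1}\phi\in F$. Since $\|f\|_\infty\le1$, we get
$$
w_v|\phi(\chi_v)|\le\|R_v\|_1\qquad\text{for all }v.
$$
Now apply \eqref{pairing} to $f'=D^{-1}|\phi|\in\FF$. Again $\|f'\|_\infty\le1$, so
$$
\langle f',Z_v\rangle\le w_v|\phi(\chi_v)|+\|R_v\|_1\le2\|R_v\|_1 .
$$
Sum over $v$ with the weights $n_v$. By Proposition \ref{flat}, \eqref{inverse} and \eqref{vertex},
$$
2\rho\ge\frac L{N^2}\sum_\chi f'(\chi)\ge\frac{18}{\pi^4}\cdot\frac{L(e_1+\dots+e_k)}\mu .
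$$
Since $h\ll L$ and $\rho\ll\log N$, the theorem is proved.

\section{Torsion points of small degree}

We prove Theorem \ref{main4}, applying Section 3 over the given field $K$ of degree $d$. Suppose that $T>Cd\log2d$. By taking $C$ large, we may assume that $T$ and $T/(d\log T)$ exceed any given absolute constant.

Call $\chi\in\hat A$ a \emph{peak} if $\chi=\chi_v$ for some place $v$ with $w_v>0$. At most $d$ peaks come from infinite places. Proposition \ref{flat} gives
\begin{equation}\label{peak}
\sum_{v:\,\chi_v=\chi}n_vw_v\le\frac LT\qquad(\chi\in\hat A).
\end{equation}
A finite place with $w_v>0$ contributes at least $|\ord_v(j)|\log2$ to $dh$. So, by Proposition \ref{local}(i),
\begin{equation}\label{orders}
dh\ge\frac{\log2}2\sum_\chi(\text{order of }\chi),
\end{equation}
where $\chi$ runs over the peaks coming from finite places.

\subsection{A first lower bound for the height}

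An infinite place has $n_vw_v\gg1/d$. By \eqref{peak} we get $L\gg T/d$, and the latter is a large multiple of $\log T$. In view of \eqref{sizes}, it follows that $L\asymp W\asymp h$.

By \eqref{peak} again, there are at least $TW/L\gg T$ peaks. Since $T/d$ is large, $\gg T$ of them come from finite places. The group $\hat A$ is generated by two elements, so it has at most $t^3$ elements of order at most $t$. Hence $\gg T$ of these peaks have order $\gg T^{1/3}$. Now \eqref{orders} gives $dh\gg T^{4/3}$, and therefore
\begin{equation}\label{first}
L\gg T^{1/3}.
\end{equation}

\subsection{Proof of Theorem \ref{main4}}

Let $\mathcal P$ be the set of characters of $A$ of order $N$. Since $\hat A$ has a direct factor $\Z/N\Z$, we have
$$
|\mathcal P|\ge\frac{T\varphi(N)}N\gg\frac T{\log\log T}.
$$
By \eqref{sizes} and \eqref{first}, this implies $\rho\le|\mathcal P|L/(2T)$, because $T$ is large.

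Let $n$ be the number of peaks in $\mathcal P$. If a power of $\chi_v$ lies in $\mathcal P$, then so does $\chi_v$, because $N$ is the exponent of $\hat A$. Sum the identity of Proposition \ref{flat} over $\mathcal P$ and use \eqref{peak}. We obtain
$$
|\mathcal P|\frac LT\le\frac{\pi^2}3\cdot n\cdot\frac LT+\rho .
$$
Thus $n\ge3|\mathcal P|/(2\pi^2)$. This exceeds $2d$, so at least $n/2$ peaks of order $N$ come from finite places. By \eqref{orders},
$$
dh\gg nN\gg T\varphi(N),
$$
which is the second alternative of the theorem.

For the last assertions, suppose that the second alternative holds. If $h\le d\log2d$, then $N\varphi(N)\ll d^2\log2d$. If $h\le\sqrt d$, then $T\varphi(N)\ll d^{3/2}$, where $N\ge\sqrt T$. Since $\varphi(N)\gg N/\log\log3N$, we get $N\ll d\log2d$ in the first case and $T\ll d\log2d$ in the second. This completes the proof.

\begin{thebibliography}{99}

\bibitem{BS}
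F. Beukers and H.P. Schlickewei, \emph{The equation $x+y=1$ in finitely generated groups}, Acta Arith. \textbf{78} (1996), 189--199.

\bibitem{Bi}
Yu. Bilu, \emph{Effective analysis of integral points on algebraic curves}, Israel J. Math. \textbf{90} (1995), 235--252.

\bibitem{BP}
Yu. Bilu and P. Parent, \emph{Runge's method and modular curves}, Int. Math. Res. Not. \textbf{2011}, no. 9, 1997--2027.

\bibitem{BMZ}
E. Bombieri, D. Masser and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. \textbf{1999}, no. 20, 1119--1140.

\bibitem{Br}
F. Breuer, \emph{Torsion bounds for elliptic curves and Drinfeld modules}, J. Number Theory \textbf{130} (2010), 1241--1250.

\bibitem{CP}
P.L. Clark and P. Pollack, \emph{The truth about torsion in the CM case}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 683--688.

\bibitem{Da}
S. David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory \textbf{64} (1997), 104--129.

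\bibitem{Ha}
M. Harris, \emph{Kubert--Lang units and elliptic curves without complex multiplication}, Compositio Math. \textbf{41} (1980), 127--136.

\bibitem{HS88}
M. Hindry and J.H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem{HS99}
M. Hindry and J.H. Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 97--100.

\bibitem{KL79}
D.S. Kubert and S. Lang, \emph{Independence of modular units on Tate curves}, Math. Ann. \textbf{240} (1979), 191--201.

\bibitem{KL81}
D.S. Kubert and S. Lang, \textit{Modular Units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem{La}
S. Lang, \textit{Introduction to Arakelov Theory}, Springer, 1988.

\bibitem{Mas}
D. Masser, \emph{Counting points of small height on elliptic curves}, Bull. Soc. Math. France \textbf{117} (1989), 247--265.

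\bibitem{Mau}
G. Maurin, \emph{Courbes alg\'ebriques et \'equations multiplicatives}, Math. Ann. \textbf{341} (2008), 789--824.

\bibitem{Me}
L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem{Ra}
K. Ramachandra, \emph{Some applications of Kronecker's limit formulas}, Ann. of Math. \textbf{80} (1964), 104--148.

\bibitem{Sha}
M. Sha, \emph{Bounding the $j$-invariant of integral points on modular curves}, \textsf{arXiv:1208.1337}.

\bibitem{Si1}
J.H. Silverman, \textit{The Arithmetic of Elliptic Curves}, GTM \textbf{106}, second edition, Springer, 2009.

\bibitem{Si2}
J.H. Silverman, \textit{Advanced Topics in the Arithmetic of Elliptic Curves}, GTM \textbf{151}, Springer, 1994.

\bibitem{Tu}
G.C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, \textsf{arXiv:2612.13015}.

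\bibitem{Zy}
D. Zywina, \emph{Improved bounds for integral points on modular curves using Runge's method}, \textsf{arXiv:2403.14904}.

\end{thebibliography}
\end{document}
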